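\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Covering spheres with weighted caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumer showed that unit balls can cover an $n$-dimensional sphere of any radius
$r>1$ with density at most $\frac12 n\ln n+3n\ln\ln n+3n$, for all $n\geq3$.
We give a short, self-contained proof. We run Rogers' classical random covering
argument, but let a Gaussian weight take the place of the indicator function of
the uncovered set. The only additional tools are Jensen's inequality and one
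integration by parts. The proof also lowers the second term from $3n\ln\ln n$
to $n\ln\ln n+O(n)$.
\end{abstract}

\section{Introduction}

\textit{Spherical coverings.} Write $S_r^n$ for the sphere of radius $r>1$
about the origin of $\mathbb{R}^{n+1}$. A closed unit ball whose center has
norm $\sqrt{r^2-1}$ cuts from $S_r^n$ a cap of angular radius
\[
\alpha=\arcsin(1/r)\in(0,\pi/2),
\]
and every cap of this angular radius arises in this way. To cover $S_r^n$ with
unit balls, it is therefore enough to cover it with such caps.

\textit{Covering density.} The density of a covering of $S_r^n$ is the mean
number of balls that contain a uniformly random point of the sphere. Let
$\vartheta(S_r^n)$ be the least density of a covering with unit balls, and let
$\vartheta(\mathbb{R}^n)$ be the corresponding quantity for the whole space.
Coxeter, Few and Rogers \cite{cfr} proved the lower bound, and Rogers
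\cite{r57} the upper bound, in
\[
(e^{-3/2}+o(1))\,n\leq\vartheta(\mathbb{R}^n)\leq n\ln n+n\ln\ln n+5n .
\]
Spheres were studied by Rogers \cite{r63} and by B\"or\"oczky and Wintsche
\cite{bw}, who obtained the leading term $n\ln n$ for every radius. Nasz\'odi
\cite{nas}, and Rolfes and Vallentin \cite{rv}, found short greedy proofs with
the same leading term. Dumer \cite{dum} halved this term. His result is
inequality (\ref{dumer}) below, with the constants of the corrected version of
\cite{dum}.

\begin{theorem}\label{th:main}
For all $n\geq3$ and $r>1$,
\begin{equation}\label{dumer}
\vartheta(S_r^n)\leq
\left(\frac12+\frac{3\ln\ln n}{\ln n}+\frac{3}{\ln n}\right)n\ln n .
\end{equation}
The following bound, which is stronger when $n\geq4$, holds in the same range:
\begin{equation}\label{new}
\vartheta(S_r^n)\leq
\left(\frac12+\frac{\ln\ln n}{\ln n}+\frac{3.6}{\ln n}\right)n\ln n .
\end{equation}
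\end{theorem}

Our proof applies equally to Euclidean space.

\begin{corollary}\label{th:space}
For all $n\geq3$, bounds (\ref{dumer}) and (\ref{new}) also hold for
$\vartheta(\mathbb{R}^n)$.
\end{corollary}

Dumer's proof uses two auxiliary coverings, a coarse one and a fine one. It
sorts the coarse caps by the number of nearby random centers, applies a
binomial tail estimate to one class and a union bound over the fine covering to
the other, and relies on a separate bound for $n\leq100$. Bukh, Gao, Liu,
Pikhurko and Sun \cite{bukh} reproved the asymptotic bound
$(\frac12+o(1))n\ln n$ in $\mathbb{R}^n$, and also controlled the multiplicity
of the covering. They work with a Poisson process, and keep the two nets and
the two classes.

The proof below needs no nets, classes or tail estimates. Its only
probabilistic step is the computation of one expectation. The scheme of
choosing random centers and then filling the holes is due to Rogers \cite{r57}
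(see \cite{bw} for spheres). From Dumer \cite[Lemma 6]{dum} we take the
geometric reason for the factor $\frac12$: a small cap is concentrated near its
equator, so one can work at relative scale about $n^{-1/2}$ instead of
$n^{-1}$. Product weights are familiar from the method of pessimistic
estimators \cite{rag}. What we add is a weight for which Jensen's inequality
gives a \emph{deterministic} lower bound on the mass around every uncovered
point.

\section{Preliminaries: weighted caps}\label{s:2}

Rescale the sphere to $S=S_1^n$. Let $d$ be the angular distance and $\sigma$
the uniform probability measure on $S$. The cap
$C(\beta,\bx)=\{\bz\in S: d(\bz,\bx)\leq\beta\}$ has measure
$\Omega(\beta)=c_n\int_0^\beta\sin^{n-1}t\,dt$, where $c_n$ is a normalizing
constant. A covering with $K$ caps of radius $\alpha$ has density
$K\Omega(\alpha)$. We need two standard estimates (cf.\ \cite{bw}):
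\begin{equation}\label{caps}
\Omega(\eps\alpha)\geq\eps^n\,\Omega(\alpha)\quad(0\leq\eps\leq1),\qquad
\Omega'(\beta)\leq\frac n\alpha\,\Omega(\alpha)\quad(0\leq\beta\leq\alpha).
\end{equation}
The first follows from $\sin\eps t\geq\eps\sin t$. It is an equality at
$\eps=1$, and comparing derivatives there gives the second for $\beta=\alpha$.
This suffices, since $\Omega'$ increases on $[0,\pi/2]$.

\textit{Weights.} Fix $0<\eps\leq1/2$ and put $\mu=\eps\alpha$. The
\emph{depth} of a point $\bz$ in the cap $C(\alpha,\by)$ is
\[
h(\bz,\by)=\alpha-d(\bz,\by).
\]
A \emph{weight} is a bounded Borel function $w:\mathbb{R}\to[0,\infty)$ such
that $w(h)=1$ for $h\leq0$. We call it \emph{admissible} if
\begin{equation}\label{adm}
\int_{C(\mu,\bx)}\ln w\bigl(h(\bz,\by)\bigr)\,d\sigma(\bz)\geq0
\qquad\text{whenever } d(\bx,\by)>\alpha,
\end{equation}
and we define its \emph{loss} to be
\[
\delta=\frac n\alpha\int_0^\infty w(h)\,dh .
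\]

\begin{lemma}\label{lm:cover}
If there is an admissible weight with loss $\delta<1$, then
\begin{equation}\label{basic}
\vartheta(S_r^n)\leq\frac{1+n\ln(1/\eps)}{1-\delta}.
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Put $p=(1-\delta)\Omega(\alpha)$. By (\ref{caps}),
every $\bz\in S$ satisfies
\[
\int_S w\bigl(h(\bz,\by)\bigr)\,d\sigma(\by)
=1-\Omega(\alpha)+\int_0^\alpha w(h)\,\Omega'(\alpha-h)\,dh\leq1-p .
\]
Take $N$ independent uniform points $\by_1,\dots,\by_N\in S$ and set
\[
F(\bz)=\prod_{i=1}^N w\bigl(h(\bz,\by_i)\bigr).
\]
The expectation of $\int_S F\,d\sigma$ is at most $(1-p)^N$, so we can fix the
points $\by_i$ in such a way that $\int_S F\,d\sigma\leq(1-p)^N$. If $\bx$ lies
in none of the caps $C(\alpha,\by_i)$, then $\ln F$ has nonnegative mean on
$C(\mu,\bx)$, by (\ref{adm}). By Jensen's inequality, $F$ has mean at least $1$
there. Thus
\begin{equation}\label{hole}
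\int_{C(\mu,\bx)}F\,d\sigma\geq\Omega(\mu)\geq\eps^n\Omega(\alpha)\geq\eps^np .
\end{equation}

Start with the caps $C(\alpha,\by_i)$ and, as long as some point $\bx$ is
uncovered, add the cap $C(\alpha,\bx)$; the function $F$ is not changed. The
added centers are more than $\alpha\geq2\mu$ apart, so their caps $C(\mu,\bx)$
are disjoint. By (\ref{hole}), the process ends with a covering after
$M\leq(1-p)^N/(\eps^np)$ steps.

Now let $a=n\ln(1/\eps)/p$ and choose the integer $N=a+f$ with $0\leq f<1$.
Bernoulli's inequality gives
$(1-p)^N\leq e^{-pa}(1-p)^f\leq\eps^n(1-fp)$. Hence $N+M\leq a+1/p$, and
multiplying by $\Omega(\alpha)$ yields (\ref{basic}). \done

\textit{The Rogers weight.} Let $w(h)=1$ for $h\leq\mu$ and $w(h)=0$ for
$h>\mu$. This weight is admissible by the triangle inequality, and its loss is
$n\eps$. Lemma \ref{lm:cover} then gives
\begin{equation}\label{rogers}
\vartheta(S_r^n)\leq\frac{1+n\ln(1/\eps)}{1-n\eps},\qquad 0<\eps<1/n .
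\end{equation}
With $\eps=1/(n\ln n)$, this is the classical bound $(1+o(1))n\ln n$.

\section{A Gaussian weight for the sphere $S_r^n$}\label{s:3}

\textit{Weight design.} For $n\geq3$, we keep $w(h)=1$ for $h\leq0$ and put
\begin{equation}\label{gauss}
w(h)=\exp\left\{\frac12\left(1-\frac{h^2}{s^2}\right)\right\}\quad(h>0),
\qquad\text{where } s=\frac{\mu}{\sqrt{n-2}} .
\end{equation}

\textit{Outline of the proof.} A cap that misses $\bx$ can contain points of
$C(\mu,\bx)$ at depth almost $\mu$. We show that the root mean square depth over
the intersection is nevertheless at most $s$. This is exactly condition
(\ref{adm}) for the weight (\ref{gauss}): the values above $1$ near the boundary
of the cap offset the small values deeper inside. The loss drops from $n\eps$
to $O(\sqrt n\,\eps)$, which lets us halve $\ln(1/\eps)$ in (\ref{basic}), up to
lower order terms.

\medskip
\textit{Main proofs.} We first check admissibility and then choose $\eps$.

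\begin{lemma}\label{lm:gauss}
For $n\geq3$, the weight (\ref{gauss}) is admissible.
\end{lemma}

\noindent\textit{Proof.} Let $\gamma=d(\bx,\by)>\alpha$. It is enough to show
that $\ln w(h(\bz,\by))$ has nonnegative mean on each sphere
$\{\bz: d(\bz,\bx)=\rho\}$ with $0<\rho\leq\mu$. Write
\[
\bz=\bx\cos\rho+\bu\sin\rho,\qquad \by=\bx\cos\gamma+\bv\sin\gamma,
\]
where $\bu,\bv$ are unit vectors orthogonal to $\bx$. For uniform $\bu$, the
angle $\varphi\in[0,\pi]$ between $\bu$ and $\bv$ has density proportional to
$\sin^{n-2}\varphi$. Since
\begin{equation}\label{cosine}
\cos d(\bz,\by)=\cos\rho\cos\gamma+\sin\rho\sin\gamma\cos\varphi,
\end{equation}
the depth is a continuous nonincreasing function $h(\varphi)$. Also
$h(\pi/2)<0$, because $\cos\rho\cos\gamma<\cos\alpha$.

If $h(0)\leq0$, then $\ln w$ vanishes on the whole sphere. Otherwise $h$ is
positive exactly on an interval $[0,\psi)$, where $\psi<\pi/2$ and $h(\psi)=0$.
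Let $0<\varphi<\psi$. Turning $\bu$ from angle $\varphi$ to angle $\psi$ moves
$\bz$ along an arc of length $(\psi-\varphi)\sin\rho\leq(\psi-\varphi)\mu$.
Therefore
\[
h(\varphi)/\mu\leq\psi-\varphi\leq\tan(\pi/2-\varphi)=\cot\varphi .
\]
Integrating by parts, we obtain
\[
\int_0^\psi\sin^{n-2}\varphi\,d\varphi
=(n-2)\int_0^\psi(\psi-\varphi)\cot\varphi\,\sin^{n-2}\varphi\,d\varphi
\geq\int_0^\psi\frac{h(\varphi)^2}{s^2}\,\sin^{n-2}\varphi\,d\varphi .
\]
By (\ref{gauss}), this says that
$\int_0^\pi\ln w(h(\varphi))\sin^{n-2}\varphi\,d\varphi\geq0$. \done

\noindent\textit{Proof of Theorem \ref{th:main}.} For $n=3$, bound
(\ref{rogers}) with $\eps=1/12$ equals $\frac43(1+3\ln12)<11.3$, while the
right sides of (\ref{dumer}) and (\ref{new}) both exceed $11.4$.

For $n\geq4$, put $L=\ln n$ and $\eps=1/\bigl(3\sqrt n\,(1+2L)\bigr)$. Since
$2(n-2)\geq n$ and $\pi e<9$, the weight (\ref{gauss}) has loss
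\[
\delta=\frac{ns}{\alpha}\sqrt{\frac{\pi e}{2}}
=n\eps\sqrt{\frac{\pi e}{2(n-2)}}<3\sqrt n\,\eps=\frac1{1+2L}.
\]
As $1/n+\ln3<1.35$, Lemmas \ref{lm:cover} and \ref{lm:gauss} give
\begin{align*}
\frac{\vartheta(S_r^n)}{n}
&\leq\left(1+\frac1{2L}\right)\left(\frac L2+\ln(1+2L)+1.35\right)\\
&=\frac L2+\ln L+
\left[1.6+\ln\left(2+\frac1L\right)+\frac{\ln(1+2L)+1.35}{2L}\right].
\end{align*}
Each term in the square brackets is nonincreasing in $L$, and at $L=\ln4$ their
sum is less than $1.6+1.01+0.97<3.6$. This proves (\ref{new}). Bound
(\ref{dumer}) follows, because $2\ln\ln n\geq2\ln\ln4>0.6$. \done

\noindent\textit{Proof of Corollary \ref{th:space}.} Replace $S$ by the flat
torus $\mathbb{R}^n/4\mathbb{Z}^n$ and take $\alpha=1$. Then
$\Omega(\beta)=\beta^n\Omega(1)$ for $\beta\leq1$, so (\ref{caps}) holds and the
proof of Lemma \ref{lm:cover} is unchanged. In Lemma \ref{lm:gauss} we may
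assume $\gamma\leq1+\mu$, since otherwise all depths are negative. The ball
$C(\mu,\bx)$ then lies within distance $2$ of $\by$, where the distance to $\by$
is Euclidean. So (\ref{cosine}) becomes
$d(\bz,\by)^2=\rho^2+\gamma^2-2\rho\gamma\cos\varphi$. Again $h(\varphi)$ is
nonincreasing and $h(\pi/2)<0$, and the arc now has length $(\psi-\varphi)\rho$.
The rest of the argument is the same. The covering of the torus lifts to a
periodic covering of $\mathbb{R}^n$ of equal density. \done

\textit{Further directions.} A factor of order $\ln n$ still separates
Corollary \ref{th:space} from the lower bound of \cite{cfr}. Independent
centers alone cannot improve the constant $\frac12$. Indeed, it is shown in
\cite{bukh} that for any fixed $\eta>0$, a Poisson family of unit balls of
density $\frac12n\ln n-(1+\eta)n\ln\ln n$ fails to cover a sufficiently large
flat torus, with probability tending to $1$ as $n\to\infty$. It would be
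interesting to know whether a product weight such as $F$ can guide a dependent
choice of centers that does better.

\end{document}
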